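\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of finite-time Type-I blow-up\\ for the conformal Chern--Calabi flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Ma and Sheng proved that the conformal Chern--Calabi flow on a flat complex three-torus can develop an isolated Type-I singularity at any prescribed point. We give a short, self-contained proof of their theorem. The shrinking profile is obtained from a forced damped oscillator. It is transplanted to the torus by one application of the surjective implicit function theorem, with no stability analysis, no selection of initial data and no smallness estimate for the gluing error.
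\end{abstract}

\section{Introduction}

Let $(M,\omega_0)$ be a flat complex three-torus of volume one. Let $R_f$, $L_f$ and $d\mu_f$ be the Chern scalar curvature, Chern Laplacian and volume form of $e^f\omega_0$. The volume-preserving conformal Chern--Calabi flow is
\begin{equation}\label{flow}
f_t=6L_f^*R_f-R_f^2+E(f),\qquad E(f)=\int_MR_f^2\,d\mu_f .
\end{equation}
Choose real affine coordinates $x\in\R^6$ in which $L_0$ is the Euclidean Laplacian $\Delta$. Then $R_f=-3e^{-f}\Delta f$, $d\mu_f=e^{3f}d\mu_0$ and $L_f^*\varphi=e^{-3f}\Delta(e^{2f}\varphi)$. So \eqref{flow} reads $f_t=\N(f)+E(f)$, where $\N(f)=-18e^{-2f}\B(f)$ and
\[
\B(f)=e^{-f}\Delta(e^f\Delta f)+\tfrac12(\Delta f)^2
=\Delta^2f+2\nabla f\cdot\nabla\Delta f+|\nabla f|^2\Delta f+\tfrac32(\Delta f)^2 .
\]

\begin{theorem}[{Chen--Ma--Sheng \cite[Theorem 1.1]{CMS}}]\label{main}
For every such $M$ and every $p\in M$ there are smooth unit-volume initial data whose maximal solution of \eqref{flow} has finite maximal time $\Theta>0$, with
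\[
0<\lim_{t\uparrow\Theta}\sqrt{\Theta-t}\,\max_M|R_f|<\infty .
\]
The only singular point is $p$, where $e^{f}\to0$ and $R_f\to-\infty$. On $M\setminus\{p\}$ the metrics converge smoothly to a positive metric.
\end{theorem}

\paragraph{Previous work.}
Finite-time blow-up was announced in \cite{CMS0}. The proof in \cite{CMS} is the only one I know of. It first builds a radial shrinking profile by matched asymptotics (Appendix A there). It then realizes the profile on $M$ by a dynamical argument (Section 5 and Appendix B). That argument uses:
\begin{itemize}\setlength{\itemsep}{0pt}
\item an analytic semigroup and the domains of its generator's powers, in exponentially weighted Sobolev spaces of order up to sixteen;
\item tame estimates and a continuation theorem in $H^{14}$;
\item a bootstrap coupling a core, dyadic annuli and an exterior region;
\item a topological selection of the unstable modes, of the kind used for Ricci flow and mean curvature flow in \cite{St,LZ}.
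\end{itemize}

\paragraph{What is new.}
The statement of Theorem~\ref{main} is unchanged, and the contribution is its proof. No result of \cite{CMS} is used. The other results of \cite{CMS}, such as its curvature criteria, are not treated here.

The \emph{gluing} (Section~\ref{sec:glue}) uses none of the four items above. We work on a fixed space-time cylinder and show only that the linearized operator has range of finite codimension. Functions vanishing near the final time are dense in the target space, so they absorb both the cokernel and the gluing error. Only four derivatives of the profile are needed.

The \emph{profile} (Section~\ref{sec:profile}) rests on the mechanism found in \cite{CMS}: a stationary solution spirals into a cone, and the spiral is matched to a tail. Our variable $J$ comes from their first integral. The execution is much shorter, for three reasons.
\begin{itemize}\setlength{\itemsep}{0pt}
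\item The two connection problems, solved in \cite{CMS} by double integral representations and an adjoint Mellin transform, reduce to one energy identity and the Phragm\'en--Lindel\"of principle.
\item One Duhamel estimate replaces the sharp asymptotics of the spiral, the auxiliary invariant curve and the two-stage passage analysis.
\item No asymptotic expansion of the tail is required.
\end{itemize}

Some ideas in the gluing have precedents. Applying an inverse function theorem to a right-hand side that vanishes near one end of the time interval is Hamilton's device for short-time existence \cite{Ha}. Fredholm theory in weighted spaces around a Type-I point is developed for second-order operators by Ghosh \cite{Gh}, who proposes it for gluing. A spectral splitting with free initial data is used in \cite{OA} to build an exact right inverse for the linearized Calabi flow.

\paragraph{Standard results used.}
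Fix $q\in(10,\infty)$ and let $D$ denote spatial derivatives. Let $W(U)$ be the space of functions $u$ with $u,Du,\dots,D^4u,u_t\in L^q(U)$. Call $\cL=\partial_t+\sum_{|\alpha|\le4}a_\alpha\partial^\alpha$ \emph{uniformly parabolic} if its coefficients are real and bounded, the leading ones are uniformly Lipschitz in $x$, and $\sum_{|\alpha|=4}a_\alpha\zeta^\alpha\ge c_0|\zeta|^4$ with $c_0>0$. For such operators we use the classical $L^q$ theory.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(P1)] On $\R^6\times(-1,0)$ or $M\times(-1,0)$, the problem $\cL u=h\in L^q$, $u(\cdot,-1)=0$ has a unique solution in $W$, and $\|u\|_W\le C\|h\|_{L^q}$.
\item[(P2)] If $U=O\times(t_1,t_2)$ and $U'=O'\times(t_1',t_2)$ are bounded, with $O'\Subset O$ and $t_1<t_1'$, then $\|u\|_{W(U')}\le C(\|\cL u\|_{L^q(U)}+\|u\|_{L^q(U)})$ for $u\in W(U)$.
\item[(P3)] On a cylinder over $\R^6$, $M$ or a smooth bounded domain, $\|u\|_W$ bounds the supremum and a H\"older norm of $u,\dots,D^3u$ on the closed cylinder.
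\end{itemize}
See \cite{So,BIN}. Statement (P1) on $\R^6$ is \cite[Theorem 2.3 and Remark 2.4]{DK}; the torus case and (P2) are its usual localizations.

We also use Graves' theorem \cite{Gr}: if a $C^1$ map between Banach spaces has surjective derivative at a point, its image contains a neighbourhood of the value at that point. The remaining tools are textbook results, named where they occur.

\section{Reduction to two propositions}

From now on the singular time is $t=0$.

\begin{proposition}\label{profile}
There are $k>0$ and a smooth radial function $F$ on $\R^6$ with $\Delta F(0)>0$ such that, with $\beta=2k+4$ and $\varrho=\max(|x|,|t|^{1/\beta})$, the function
\[
f_*(x,t)=\tfrac k\beta\log|t|+F\bigl(x/|t|^{1/\beta}\bigr),\qquad t<0,
\]
solves $f_t=\N(f)$ and satisfies
\begin{equation}\label{bounds}
|f_*-k\log\varrho|\le C,\qquad |D^jf_*|\le C\varrho^{-j}\quad(1\le j\le4).
\end{equation}
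\end{proposition}

\begin{proposition}\label{glue}
Let $f_*$ be any such solution, and centre the coordinates at $p$. There are $T>0$, $\delta\in(0,1)$ and a smooth solution of $f_t=\N(f)$ on $(M\times[-T,0])\setminus\{(p,0)\}$ such that
\[
|D^j(f-f_*)|\le C\varrho^{\delta-j}\qquad(0\le j\le2)
\]
near $(p,0)$ for $t<0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
The function $R_F=-3e^{-F}\Delta F$ tends to zero at infinity by \eqref{bounds}, and $R_F(0)<0$. Near $(p,0)$ we have
\[
\sqrt{|t|}\,R_{f_*}=R_F\bigl(x/|t|^{1/\beta}\bigr),\qquad
\sqrt{|t|}\,|R_f-R_{f_*}|\le C\sqrt{|t|}\,\varrho^{\delta-\beta/2}\le C|t|^{\delta/\beta},
\]
and elsewhere $R_f$ is bounded. Hence, as $t\uparrow0$,
\begin{equation}\label{limits}
\sqrt{|t|}\max_M|R_f|\to\max_{\R^6}|R_F|,\qquad
\sqrt{|t|}\,R_f(p,t)\to R_F(0),\qquad e^{f(p,t)}\to0 .
\end{equation}

It remains to normalize the volume. Since $f$ is bounded above, $V(t)=\int_Me^{3f}d\mu_0$ tends to some $V_0\in(0,\infty)$ by dominated convergence. Integrating the equation gives $V'=-3E(f)$. Put
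\[
\hat f=f-\tfrac13\log V,\qquad \hat t=\int_{-T}^tV^{-2/3},\qquad \Theta=\int_{-T}^0V^{-2/3}.
\]
Then $\hat f$ has unit volume. For constants $c$ we have $\N(f+c)=e^{-2c}\N(f)$ and $E(f+c)=e^cE(f)$, so $\hat f_{\hat t}=\N(\hat f)+E(\hat f)$.

Moreover $R_{\hat f}=V^{1/3}R_f$ and $(\Theta-\hat t)/|t|\to V_0^{-2/3}$. So \eqref{limits} holds for $\hat f$ with $\Theta-\hat t$ in place of $|t|$. Away from $p$, the function $\hat f$ converges smoothly to $f(\cdot,0)-\frac13\log V_0$. Smooth solutions of \eqref{flow} are unique, by G\aa rding's and Gronwall's inequalities applied to the difference of two of them. Thus $\hat f$ is the maximal solution with its initial data, and $\Theta$ is its maximal time.
\end{proof}

\section{The profile: proof of Proposition~\ref{profile}}\label{sec:profile}

The function $f_*$ solves $f_t=\N(f)$ exactly when
\begin{equation}\label{peq}
\B(F)=\lambda e^{2F}(k-rF_r),\qquad r=|x|,
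\end{equation}
with $\lambda=1/(18\beta)$. Adding a constant to $F$ rescales $\lambda$, so any $\lambda>0$ will do.

\subsection{A forced damped oscillator}

Let $s=\log r$ and let a dot denote $d/ds$. Put
\[
v=2+\dot F,\qquad K=k+2,\qquad g(v)=4(v-2)(v^2-2v-4)=4v^3-16v^2+32 .
\]
With $h=r^2\Delta F=\dot v+4v-8$ we compute
\begin{equation}\label{Bv}
\begin{aligned}
r^4\B(F)&=\ddot h-4h+2\dot F(\dot h-2h)+\dot F^2h+\tfrac32h^2\\
&=\dddot v+2v\ddot v+\tfrac32\dot v^2+(v^2+12v-32)\dot v+g(v)
\;=\;\dot J/v+J,
\end{aligned}
\end{equation}
where $J=v\ddot v-\frac12\dot v^2+v^2\dot v+g(v)$.

While $v>0$ we can use $\xi=F+2s+\frac12\log\lambda$ as the independent variable, since $\dot\xi=v$. Let a prime denote $d/d\xi$. The definition of $J$ and equation \eqref{peq} become
\begin{equation}\label{sys}
v^3(v''+v')+\tfrac12v^2v'^2+g(v)=J,\qquad J'+J=e^{2\xi}(K-v).
\end{equation}
Conversely, a solution of \eqref{sys} with $v>0$ gives back $F$ through $ds=d\xi/v$. The only zero of $g$ in $(2,\infty)$ is $v_*=1+\sqrt5$.

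\begin{lemma}[Solutions regular at the origin]\label{origin}
There are arbitrarily small $a\in\R^2\setminus\{0\}$ with the following property. For all large $\ell$ and all $K\in[3,4]$, system \eqref{sys} has a solution on $(-\infty,-\ell]$ with $v>0$ that comes from a smooth radial solution of \eqref{peq} on a ball, with $\lambda>0$ and $\Delta F(0)=1$. Its data $(v-v_*,v',J)$ at $\xi=-\ell$ are continuous in $(\ell,K)$ and tend to $(a,0)$ as $\ell\to\infty$, uniformly in $K$.
\end{lemma}

\begin{proof}
Equation \eqref{peq} is a semilinear system $\Delta U=\Gamma(U,x\cdot\nabla U)$ for $U=(F,H)$, namely
\[
\Delta F=e^{-F}H,\qquad \Delta H=-\tfrac12e^{-F}H^2+\lambda e^{3F}(k-rF_r).
\]
The radial problem $U(0)=(0,1)$, $U_r=r^{-5}\int_0^r\Gamma\,\tilde r^5d\tilde r$ is solved by contraction in $C^1[0,r_0]$ for small $r_0$. The solution is smooth on the ball by elliptic regularity. It and its continuation depend continuously on $(\lambda,k)$, including at $\lambda=0$.

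Take $\lambda=0$, so that $k$ plays no role, and use $\xi=F+2s$. Then $J'+J=0$. Since $J$ is bounded as $\xi\to-\infty$, we get $J\equiv0$. By the first equation of \eqref{sys}, the energy
\[
\mathcal E=\tfrac12vv'^2+G(v),\qquad G(v)=\int_2^v\frac{g(u)}{u^2}\,du,
\]
satisfies $\mathcal E'=-vv'^2$. Near the origin $v=2+r^2/6+O(r^4)$, so $\mathcal E(-\infty)=0$ and $\mathcal E<0$ afterwards. As $G(2)=0$ and $G(\infty)=\infty$, the forward orbit $(v,v')$ stays in a compact subset of $\{v>2\}$. By LaSalle's invariance principle it converges to the equilibrium $(v_*,0)$, and by uniqueness it never reaches it.

Let $a=(v-v_*,v')(\xi_0)$ for a large $\xi_0$. Now take $\lambda=e^{-2(\ell+\xi_0)}$. Then $\xi=-\ell$ is the level $F+2s=\xi_0$, which is crossed transversally. The claim follows from continuous dependence as $\lambda\to0$.
\end{proof}

\subsection{The linearization at the cone}

The constants $v=K=v_*$, $J=0$ solve \eqref{sys}; this solution is the cone $F=(\sqrt5-1)\log r$. We measure the deviation from it by
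\[
w=\bigl(e^{\xi/2}(v-v_*),\ e^{\xi/2}v',\ e^{\xi/2}J,\ K-v_*\bigr)\in\R^4 .
\]
Put $\gamma=v_*^{-3}$, $c=\gamma\,\frac{dg}{dv}(v_*)=7\sqrt5-15>\frac14$ and $b=(c-\frac14)^{1/2}$. Then \eqref{sys} becomes
\begin{equation}\label{weq}
w'=\bigl(N+B(\xi)\bigr)w+Q(\xi,w),\qquad
N=\begin{pmatrix}\frac12&1&0&0\\-c&-\frac12&\gamma&0\\0&0&-\frac12&0\\0&0&0&0\end{pmatrix}.
\end{equation}
Here $B(\xi)w=(0,0,e^{5\xi/2}w_4-e^{2\xi}w_1,0)$, and
\begin{equation}\label{quad}
|Q(\xi,w)|\le Ce^{-\xi/2}|w|^2\qquad\text{if }e^{-\xi/2}|w|\le1 .
\end{equation}
The matrix $N$ has the simple eigenvalues $\pm ib,-\frac12,0$, and $B$ is integrable at $-\infty$. By Gronwall's inequality, the forward propagator of the linear system $w'=(N+B)w$ is therefore uniformly bounded on each half-line $(-\infty,\xi_1]$.

In terms of $y=e^{-\xi/2}w_1$ and the constant $\nu=w_4$, the linear system is
\begin{equation}\label{lin}
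P(d/d\xi)\,y=\gamma e^{2\xi}(\nu-y),\qquad P(z)=(z+1)(z^2+z+c).
\end{equation}
One root of $P$ is $z_0=-\frac12+ib$. For $z\in\{0,z_0\}$ the series
\[
y_z=e^{z\xi}\sum_{n\ge0}\frac{(-\gamma e^{2\xi})^n}{P(z+2)P(z+4)\cdots P(z+2n)}
\]
satisfies $P(d/d\xi)y_z+\gamma e^{2\xi}y_z=P(z)e^{z\xi}$. Hence $y=\Re(\zeta y_{z_0})+\nu(1-y_0)$ solves \eqref{lin} for all $\zeta\in\C$ and $\nu\in\R$. The corresponding vector $w_{\zeta,\nu}$ is real-linear in $(\zeta,\nu)$, and
\begin{equation}\label{asym}
w_{\zeta,\nu}(\xi)=\bigl(\iota(\zeta e^{ib\xi}),0,\nu\bigr)+o(1)\qquad(\xi\to-\infty),
\end{equation}
where $\iota(\zeta)=(\Re\zeta,\Re(z_0\zeta))$ is an isomorphism $\C\to\R^2$.

Put $\sigma=e^{2\xi/3}$. Say that a solution of the linear system \emph{decays} if $(y-\nu)^{(j)}=O(\sigma^{j-3})$ as $\xi\to+\infty$ for $j=0,1,2$.

\begin{lemma}\label{nodecay}
The solutions $w_{\zeta,0}$ with $\zeta\ne0$, and the solution $w_{0,1}$, do not decay.
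\end{lemma}

\begin{proof}
For $w_{\zeta,0}$, the function $\phi=e^\xi y$ solves $\phi'''-\phi''+c\phi'+\gamma e^{2\xi}\phi=0$. Hence
\[
\bigl(\phi\phi''-\tfrac12\phi'^2-\phi\phi'+\tfrac c2\phi^2\bigr)'=-\phi'^2-\gamma e^{2\xi}\phi^2 .
\]
The bracket is $O(e^\xi)$ at $-\infty$. If the solution decays, then $\phi^{(j)}=O(\sigma^{j-3/2})$ for $j\le2$, so the bracket is $O(1/\sigma)$ at $+\infty$. Integrating gives $\phi\equiv0$, and so $\zeta=0$.

For $w_{0,1}$ we have $1-y=y_0=\Phi(e^{\xi})$, where $\Phi$ is an even, nonconstant entire function. Since $\gamma<1$ and $P(2n)\ge n^3$,
\[
|\Phi(z)|\le\sum_{n\ge0}\frac{|z|^{2n}}{(n!)^3}\le\exp\bigl(3|z|^{2/3}\bigr).
\]
If the solution decays, $\Phi$ is bounded on $\R$. An entire function of order less than one that is bounded on $\R$ is bounded in both half-planes, by the Phragm\'en--Lindel\"of principle. So $\Phi$ is constant, a contradiction.
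\end{proof}

\subsection{The tail}

\begin{lemma}\label{tail}
There are $\xi_1\in\R$ and a $C^1$ map $\Psi$ from a neighbourhood of $0\in\R^4$ to $\R^2$, with $\Psi(0)=0$, such that:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] a solution of \eqref{sys} with $\Psi(w(\xi_1))=0$ continues to $[\xi_1,\infty)$, with $v\ge1$ and with $e^{2\xi}(v-K)$, $v'$, $v''$ bounded;
\item[(ii)] a solution of the linear system with $D\Psi(0)w(\xi_1)=0$ decays.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z=\bigl(\sigma^3(v-K),\,\sigma^2v',\,\sigma(J-g(K))\bigr)$, so that $v=K+\sigma^{-3}Z_1$. Then \eqref{sys} reads
\[
\frac23\frac{dZ}{d\sigma}=\Bigl(Z_2+\frac{2Z_1}\sigma,\ \
\frac{Z_3-\sigma(g(v)-g(K))}{v^3}+\frac{Z_2}{3\sigma}-\frac{Z_2^2}{2v\sigma^3},\ \
-Z_1-g(K)-\frac{Z_3}{3\sigma}\Bigr).
\]
The right side is smooth in $(1/\sigma,Z,K)$ near $(0,0,v_*)$. At $(Z,K)=(0,v_*)$ it vanishes, and its $Z$-derivative is $A+O(1/\sigma)$, where $AZ=(Z_2,\gamma Z_3,-Z_1)$.

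The eigenvalues of $A$ are the cube roots of $-\gamma$. One is negative and two have positive real part. Let $\pi_s$ and $\pi_u$ be the corresponding projections. The map
\[
Z\mapsto\bigl(\tfrac23\tfrac{dZ}{d\sigma}-AZ,\ \pi_sZ(\sigma_1)\bigr),\qquad
C_b^1[\sigma_1,\infty)\to C_b[\sigma_1,\infty)\times\operatorname{Ran}\pi_s,
\]
is an isomorphism: integrate the stable part from $\sigma_1$ and the unstable part from $\infty$. The norm of its inverse does not depend on $\sigma_1$. Fix $\sigma_1=e^{2\xi_1/3}$ so large that the $O(1/\sigma)$ term preserves invertibility.

The implicit function theorem now gives small solutions $\hat Z(\,\cdot\,;Z_s,K)\in C_b^1$ with $\pi_s\hat Z(\sigma_1)=Z_s$. They depend in a $C^1$ way on $(Z_s,K)$ near $(0,v_*)$. Define
\[
\Psi=\pi_u\bigl[Z(\sigma_1)-\hat Z\bigl(\sigma_1;\pi_sZ(\sigma_1),K\bigr)\bigr],
\]
regarded as a function of $w(\xi_1)$.

If $\Psi=0$, then $Z$ is one of the solutions $\hat Z$, which gives (i). In case (ii) the linearization of $Z$, namely
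\[
\bigl(\sigma^3(y-\nu),\ \sigma^2y',\ \sigma\gamma^{-1}(y''+y'+c(y-\nu))\bigr),
\]
agrees at $\sigma_1$ with a derivative of $\hat Z$ in its parameters. Both solve the same linear equation, so they agree everywhere. Thus the displayed vector is bounded, which gives (ii).
\end{proof}

\subsection{Matching}

Let $\Lambda(\zeta,\nu)=D\Psi(0)w_{\zeta,\nu}(\xi_1)$. By Lemmas~\ref{nodecay} and \ref{tail}(ii), the map $\Lambda(\cdot,0):\C\to\R^2$ is an isomorphism and $\Lambda(0,1)\ne0$. So $\Lambda(\zeta_0,1)=0$ for some $\zeta_0\ne0$. After composing $\Psi$ with a linear isomorphism $\R^2\to\C$, we may assume that
\[
\Lambda(\zeta_0\zeta,\nu)=\zeta-\nu .
\]

Take $a$ from Lemma~\ref{origin} and write $a=\alpha\,\iota(\zeta_0e^{i\theta_0})$, where $\alpha>0$ is as small as we wish. For $(\theta,\nu)\in[-\frac\pi2,\frac\pi2]\times[-2,2]$ and a large integer $n$, set
\[
\ell=(2\pi n+\theta-\theta_0)/b,\qquad \varepsilon=\alpha e^{-\ell/2},\qquad K=v_*+\varepsilon\nu .
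\]
Let $w$ be the solution given by Lemma~\ref{origin}, continued forward, and let $\bar w=w_{\zeta_0e^{i\theta},\nu}$. Below, constants are independent of $\alpha,n,\theta,\nu$. The symbol $o(1)$ refers to $n\to\infty$ with $\alpha$ fixed, uniformly in $(\theta,\nu)$.

By \eqref{asym} and Lemma~\ref{origin}, we have $|\bar w|\le C_0$ on $(-\infty,\xi_1]$, and
\[
\varepsilon^{-1}w(-\ell)=(a/\alpha,0,\nu)+o(1)=\bar w(-\ell)+o(1).
\]
On $[-\ell,\xi_1]$, as long as $|w|\le(C_0+1)\varepsilon$, we have $e^{-\xi/2}|w|\le(C_0+1)\alpha\le1$. Duhamel's formula, \eqref{quad} and the bound on the propagator then give
\[
|\varepsilon^{-1}w-\bar w|\le o(1)+C\varepsilon\int_{-\ell}^\infty e^{-\xi/2}d\xi=o(1)+2C\alpha .
\]
For $\alpha$ small and $n$ large the right side is less than $1$. So $w$ exists up to $\xi_1$ with $v\ge v_*-1$, and the estimate holds there. Therefore
\[
\varepsilon^{-1}\Psi(w(\xi_1))=e^{i\theta}-\nu+O(\alpha)+o(1).
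\]
Fix $\alpha$, and then $n$, so that the error has modulus less than $1$. The left side is continuous in $(\theta,\nu)$. Its imaginary part has opposite signs on the sides $\theta=\pm\frac\pi2$, and its real part has opposite signs on the sides $\nu=\pm2$. By the Poincar\'e--Miranda theorem it has a zero.

At this zero, Lemma~\ref{tail}(i) gives a solution of \eqref{sys} on all of $\R$ with $v$ positive and bounded, and $k=K-2>0$. Since $ds=d\xi/v$, the function $F$ is defined and smooth on all of $\R^6$, with $\Delta F(0)=1$.

As $r\to\infty$, the difference $F-k\log r$ is bounded, because its $\xi$-derivative $(v-K)/v$ is integrable. The functions $v,\dot v,\ddot v$ and $r^4\B(F)=e^{2\xi}(K-v)$ are bounded, so $\dddot v$ is bounded by \eqref{Bv}. Thus $D^jF=O(r^{-j})$ for $1\le j\le4$. This gives \eqref{bounds} and proves Proposition~\ref{profile}.\qed

\section{Gluing: proof of Proposition~\ref{glue}}\label{sec:glue}

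The transformation $f\mapsto f(mx,m^\beta t)-k\log m$ preserves the equation and fixes $f_*$. After enlarging the torus in this way, we may assume that the closed ball $\overline{B_2}$ about $p$ is embedded. On $M$, let $|x|$ denote the Euclidean distance to $p$.

Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. On $\Omega=M\times(-1,0)$ put $\bar f=\chi f_*$, which also satisfies \eqref{bounds}, and
\[
\cP(u)=\partial_t(\bar f+u)-\N(\bar f+u).
\]
We look for $u$ such that $\cP(u)$ vanishes for all $t$ near $0$.

\subsection{Function spaces}

Let $Su(x,t)=u(2^{-1}x,2^{-\beta}t)$. Then $S^j$ carries functions on the shell
\[
\Sigma_j=\{t<0,\ 2^{-j-1}<\varrho<2^{-j}\}
\]
to functions on $\Sigma=\Sigma_0$. Let $\Omega_0=\Omega\cap\{\varrho>\frac12\}$. Each of $\Sigma$ and $\Omega_0$ is a union of two cylinders. For $\delta\in(0,1)$, define Banach spaces $X\subset W_{\rm loc}(\Omega)$ and $Y\subset L^q_{\rm loc}(\Omega)$ by
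\begin{align*}
\|u\|_X^q&=\|u\|_{W(\Omega_0)}^q+\sum_{j\ge1}\bigl(2^{j\delta}\|S^ju\|_{W(\Sigma)}\bigr)^q,\\
\|\varphi\|_Y^q&=\|\varphi\|_{L^q(\Omega_0)}^q+\sum_{j\ge1}\bigl(2^{j(\delta-\beta)}\|S^j\varphi\|_{L^q(\Sigma)}\bigr)^q .
\end{align*}
By definition, $u\mapsto u_t$ and $u\mapsto\varrho^{j-\beta}D^ju$ for $0\le j\le4$ are bounded from $X$ to $Y$. By (P3),
\begin{equation}\label{ptw}
|D^ju|\le C\|u\|_X\,\varrho^{\delta-j}\le C'\|u\|_X\,\varrho^{-j}\qquad(0\le j\le3).
\end{equation}

\emph{The map $\cP:X\to Y$ is smooth.} Indeed, $\cP(0)$ is bounded and vanishes for $\varrho<1$, so it lies in $Y$. Next,
\[
\cP(u)-\cP(0)=u_t+18e^{-2\bar f}\bigl[e^{-2u}\B(\bar f+u)-\B(\bar f)\bigr],\qquad e^{-2\bar f}\le C\varrho^{4-\beta}.
\]
Expand $e^{-2u}$ and the polynomial $\B$. Each monomial in the bracket has four derivatives in total and at least one factor $D^ju$ with $j\ge0$. Keep one such factor of highest order, and bound the others by \eqref{bounds} and \eqref{ptw}. This exhibits $\cP$ as an everywhere convergent series of bounded multilinear maps from $X$ to $Y$.

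\subsection{The linearized operator}

Let $\cL=D\cP(0)$. Let $\cL_*$ be the linearization of $f\mapsto f_t-\N(f)$ at $f_*$, on $\R^6\times(-\infty,0)$. The two operators agree where $\varrho<1$. By \eqref{bounds} and the identity $Sf_*=f_*-k\log2$,
\begin{equation}\label{Lstar}
\cL_*=\partial_t+18e^{-2f_*}\Delta^2+\sum_{|\alpha|\le3}O(\varrho^{|\alpha|-\beta})\,\partial^\alpha,
\qquad \cL_*S=2^{-\beta}S\cL_* .
\end{equation}

\begin{lemma}\label{range}
For some $\delta\in(0,1)$, the range of $\cL:X\to Y$ contains a closed subspace of finite codimension.
\end{lemma}

\begin{proof}
Fix a smooth function $\eta(x,t)\in[0,1]$ with $\eta=0$ for $\varrho\le\frac14$ and $\eta=1$ for $\varrho\ge\frac12$. Let $\tilde\eta=S^{-1}\eta$. We remove the singularity of $\cL_*$ by setting
\[
\tilde\cL_*=\tilde\eta\,\cL_*+(1-\tilde\eta)(\partial_t+\Delta^2),
\]
and define $\tilde\cL$ from $\cL$ in the same way. This changes nothing where $\varrho\ge\frac14$, and $\tilde\cL$ is uniformly parabolic on $\Omega$.

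\medskip\noindent\emph{Step 1: a source on one shell.}
The operator $\tilde\cL_*$ is uniformly parabolic on $\R^6\times(-1,0)$ in the global coordinates $\hat x=\langle x\rangle^{k/2}x$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. To see this, consider the vector fields
\[
V_i=\langle x\rangle^{-k/2}\partial_{x_i}=\partial_{\hat x_i}+\frac k2\sum_j\frac{x_ix_j}{\langle x\rangle^2}\,\partial_{\hat x_j}.
\]
Their coefficient matrix is at least the identity and is bounded with all its derivatives. By \eqref{bounds} and \eqref{Lstar}, $\tilde\cL_*$ equals $\partial_t+a(\sum V_i^2)^2$ plus terms of lower order in the $V_i$ with bounded coefficients. The coefficient $a=\langle x\rangle^{2k}(18\tilde\eta e^{-2f_*}+1-\tilde\eta)$ is uniformly Lipschitz in space and lies between two positive constants.

Given $h\in L^q(\Sigma)$, extended by zero, use (P1) to solve $\tilde\cL_*w=h$ with $w=0$ for $t\le-1$. By (P1) and (P3),
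\begin{equation}\label{wbound}
\sup|w|+\|w\|_{W(B_2\times(-1,0))}\le C\|h\|_{L^q}.
\end{equation}
Put $\cG h=\eta w$. Then $\cL_*\cG h=h+[\cL_*,\eta]w$. The commutator vanishes outside $\Sigma_1$ and involves only $w,\dots,D^3w$. So we can write
\begin{equation}\label{onestep}
\cL_*\cG h=h-2^\beta S^{-1}\cK h,
\end{equation}
where $\cK$ is a \emph{compact} operator on $L^q(\Sigma)$, by (P3) and the Arzel\`a--Ascoli theorem. Moreover
\begin{equation}\label{Gbound}
\|S^i\cG h\|_{W(\Sigma)}\le C\|h\|_{L^q}\ \ \text{for all }i\le1,\qquad
S^i\cG h=0\ \text{ on $\Sigma$ for }i\ge2 .
\end{equation}
The second statement is clear, and the first follows from \eqref{wbound} when $|i|\le1$. For $i\le-2$, the function $S^i\cG h$ is bounded by $C\|h\|_{L^q}$ and is annihilated by $\cL_*$ on $\{\frac14<\varrho<2\}$. So (P2) applies, with a constant independent of $i$.

\medskip\noindent\emph{Step 2: summing over the shells.}
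Since $\cK$ is compact, we can choose $\delta\in(0,1)$ such that $I-z\cK$ is invertible for all complex $z$ near the circle $|z|=2^\delta$. Let $(I-z\cK)^{-1}=\sum_{n\in\mathbb Z}\Gamma_nz^n$ be the Laurent expansion there. The $\Gamma_n$ are real operators with $\sum_n2^{n\delta}\|\Gamma_n\|<\infty$. The difference $\Gamma_n-\cK\Gamma_{n-1}$ is $I$ for $n=0$ and zero otherwise.

Given $\varphi\in Y$, put
\[
\varphi_j=2^{-j\beta}(S^j\varphi)|_\Sigma\quad(j\ge1),\qquad
h_j=\sum_{i\ge1}\Gamma_{j-i}\varphi_i\quad(j\ge0),\qquad
u=\sum_{j\ge0}S^{-j}\cG h_j .
\]
By Young's convolution inequality, the sequence $2^{j\delta}\|h_j\|_{L^q}$ has $\ell^q$ norm at most $C\|\varphi\|_Y$. By \eqref{Gbound}, the series for $u$ converges in $W$ on every shell, and
\[
2^{i\delta}\|S^iu\|_{W(\Sigma)}\le C\sum_{j\ge\max(0,i-1)}2^{-(j-i)\delta}\cdot2^{j\delta}\|h_j\|_{L^q}.
\]
Since $\delta>0$, a second use of Young's inequality gives $\|\chi u\|_X\le C\|\varphi\|_Y$. By \eqref{Lstar} and \eqref{onestep}, on $\Sigma$ we have
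\[
2^{-j\beta}S^j\cL_*u=h_j-\cK h_{j-1}=\varphi_j\qquad(j\ge1).
\]
Thus $\cL(\chi u)=\varphi$ where $\varrho<\frac12$.

\medskip\noindent\emph{Step 3: the rest of the torus.}
The remainder $\psi=\varphi-\cL(\chi u)$ vanishes outside $\Omega_0$, and $\|\psi\|_{L^q}\le C\|\varphi\|_Y$. Use (P1) to solve $\tilde\cL w=\psi$ on $\Omega$. Then
\[
\cL(\chi u+\eta w)=\varphi+[\cL,\eta]w .
\]
As in Step 1, the linear map $\varphi\mapsto[\cL,\eta]w$ is compact on $Y$. So the range of $\cL$ contains the range of a compact perturbation of the identity. By Riesz's theory, the latter is closed and has finite codimension.
\end{proof}

\subsection{The nonlinear equation}

Let $Y_0\subset Y$ be the subspace of functions that vanish on $M\times(-\tau,0)$ for some $\tau>0$. Since $Y$ is a weighted $L^q$ space with $q<\infty$, the subspace $Y_0$ is \emph{dense}. It therefore maps onto the finite-dimensional quotient provided by Lemma~\ref{range}. Hence $\cL X+Y_1=Y$ for some finite-dimensional subspace $Y_1\subset Y_0$.

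The smooth map
\[
X\times Y_1\to Y,\qquad (u,\psi)\mapsto\cP(u)+\psi,
\]
thus has surjective derivative at $(0,0)$. By Graves' theorem its image contains a nonempty open set, so it meets $Y_0$. As $Y_1\subset Y_0$, we obtain $u\in X$ with $\cP(u)\in Y_0$.

This says that $f=\bar f+u$ solves $f_t=\N(f)$ on $M\times(-2T,0)$ for some $T>0$. The estimate in Proposition~\ref{glue} is \eqref{ptw}.

It remains to check smoothness. We work on small backward cylinders whose closures lie in $(M\times(-2T,0])\setminus\{(p,0)\}$. There $f\in W$. Suppose that $f,\dots,D^mf\in W$ on all such cylinders. Then
\[
(\partial_t+18e^{-2f}\Delta^2)D^mf
\]
is a smooth function of $f,\dots,D^{m+3}f$, and these are bounded by (P3). So the spatial difference quotients of $D^mf$ satisfy uniformly parabolic equations with right sides bounded in $L^q$. By (P2), $D^{m+1}f\in W$.

By induction and (P3), all spatial derivatives of $f$ are continuous up to $t=0$ away from $p$. The equation gives the same for all time derivatives. This proves Proposition~\ref{glue} and completes the proof of Theorem~\ref{main}.\qed

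\end{document}
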